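# Information–fluctuation inequalities for dynamical disorder and the cost of collective response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles that share a fluctuating environment lose self-averaging. The known information–fluctuation inequality limits the resulting macroscopic fluctuations, but it needs a hidden variable that makes the particles independent. For an evolving environment, that variable is in general the entire history. We derive an inequality that requires only the local dynamical rules and the equal-time statistics of one particle and the environment. It implies the earlier bound for frozen disorder and is optimal at every particle number. The underlying variance relation also covers interacting systems and nonadditive observables. For resetting and switching protocols, we show that dissipation alone limits the collective fluctuations of every observable. Applications include the optimal constant for a randomly forced Brownian gas and a ceiling of 1/3 on the correlations generated by simultaneous resetting to the bottom of any one-dimensional well.

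---

*Introduction* — A common source of randomness can correlate particles that never interact. The effect has been worked out for simultaneous resetting [1,2], switching traps [3] and randomly displaced traps [4], and is reviewed in Ref. [5]. Olsen [6] recently gave a model-independent limit on its size. If $n$ identical particles are independent given a hidden variable $\Phi$, every additive observable $\mathcal O_n=\sum_j\mathcal O(x_j)$ satisfies

$$
\frac{c_V^2(\mathcal O_n)}{c_V^2(\mathcal O)}\le\frac1n+\Big(1-\frac1n\Big)I_{\chi^2}(X;\Phi). \tag{1}
$$

Here $c_V$ is the coefficient of variation and $I_{\chi^2}=\langle\int dx\,[p(x|\Phi)-p(x)]^2/p(x)\rangle$. Under the same hypothesis, the best constant is the classical squared maximal correlation [7,8],

$$
\rho^2=\sup_{\mathcal O}\frac{\mathrm{Var}\langle\mathcal O|\Phi\rangle}{\mathrm{Var}(\mathcal O)}\le\min\{1,I_{\chi^2}(X;\Phi)\}. \tag{2}
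$$

The main restriction lies in the hypothesis. Particles remember earlier values of an evolving environment, so its present value does not make them independent. One must condition on its history, as is known from the theory of extrinsic noise in cells [9,10]. Evaluating Eq. (1) or (2) for the history requires the particle density for every realization of the driving, which is available only in special models. Inserting the present value instead can give a false inequality.

Here we show that all of this memory is controlled by one ratio of equal-time rates, and we find the optimal inequality in terms of that ratio. For cyclic protocols the ratio is at most half the entropy produced per step. Correlations [1–5] and thermodynamic costs [11–13] have both been studied in such systems, but we know of no earlier inequality that limits the former by the latter.

*Fluctuations under a shared driver* — Let $\Phi_t$ be a stationary Markov process, the *driver*, which receives no feedback from the particles. While $\Phi_t=\varphi$, a particle evolves with generator $L_\varphi$. This is either a finite jump process or an overdamped diffusion, $L_\varphi=b_\varphi\cdot\nabla+D\nabla^2$. Detailed balance is not assumed. Besides frozen drivers, we allow two kinds.

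- A *diffusive driver* has diffusion matrix $B(\varphi)$, so its increments have covariance $2B\,dt$.
- A *jump driver* has finitely many transitions $e$, each leading from $e^-$ to $e^+$ at rate $k_e$. We allow $e^-=e^+$. A transition may also move each particle independently with a Markov kernel $K_e$, which covers resets and kicks.

Regularity conditions are listed in Appendix A. We work in the steady state. The driver has law $\pi$, present value $\Phi$ and history $\mathcal H$, where the history includes the record of transitions.

Noninteracting particles with independent thermal noise, whose initial correlations have been forgotten, are independent given $\mathcal H$. For $\mathcal A_n=\mathcal O_n/n$, the law of total covariance then gives [6]

$$
\frac{\mathrm{Var}(\mathcal A_n)}{\mathrm{Var}(\mathcal O)}=\frac1n+\Big(1-\frac1n\Big)R,
\qquad R=\frac{\mathrm{Var}\langle\mathcal O|\mathcal H\rangle}{\mathrm{Var}(\mathcal O)}. \tag{3}
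$$

The left side equals $c_V^2(\mathcal O_n)/c_V^2(\mathcal O)$ whenever $\langle\mathcal O\rangle\neq0$. The number $R$ is also the correlation coefficient of $\mathcal O(x_1)$ and $\mathcal O(x_2)$.

*Dynamical information–fluctuation relations* — For a bounded test function $g(x)$, continuously differentiable in the diffusive case, we compare two rates. The first is the rate at which thermal noise generates variance,

$$
\mathcal N_\varphi(g)=\langle L_\varphi g^2-2gL_\varphi g\,|\varphi\rangle. \tag{4}
$$

For diffusions this is understood as $2D\langle|\nabla g|^2|\varphi\rangle$. The second is the rate at which the immediate past of the driver explains variance:

$$
\mathcal Q_\varphi(g)=
\begin{cases}
2\,\nabla_\varphi\langle g|\varphi\rangle\cdot B(\varphi)\nabla_\varphi\langle g|\varphi\rangle, & \text{diffusive driver},\\[1mm]
\displaystyle\sum_{e:\,e^+=\varphi}\tilde k_e\big[\langle K_eg|e^-\rangle-\langle g|\varphi\rangle\big]^2, & \text{jump driver},
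\end{cases} \tag{5}
$$

where $\tilde k_e=\pi(e^-)k_e/\pi(e^+)$. The *memory ratio* $\theta$ is the smallest nonnegative constant such that

$$
\mathcal Q_\varphi(g)\le\theta\,\mathcal N_\varphi(g)\qquad\text{for all }\varphi\text{ and }g. \tag{6}
$$

It involves only the local rules of the dynamics and the equal-time density $p(x|\varphi)$. A frozen driver has $\theta=0$.

Whenever $\theta$ is finite, every observable $G$ of finite variance obeys

$$
\mathrm{Var}\langle G|\mathcal H\rangle\le\mathrm{Var}\langle G|\Phi\rangle+\theta\,\big\langle\mathrm{Var}(G|\mathcal H)\big\rangle. \tag{7}
$$

The proof, given in Appendix A, reveals the history backward from the present. The explained variance then grows at rate $\mathcal Q$, while thermal variance accumulates at rate $\mathcal N$. Both rates are evaluated on the same backward-propagated observable, so Eq. (6) compares them without that observable ever being computed.

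Let $R_0=\mathrm{Var}\langle\mathcal O|\Phi\rangle/\mathrm{Var}(\mathcal O)$. Equation (7) says that $R\le R_0+\theta(1-R)$, or

$$
R\le\frac{R_0+\theta}{1+\theta}. \tag{8}
$$

Together with $R_0\le\rho^2$ and Eq. (3), this gives our central result,

$$
\boxed{\;\frac{\mathrm{Var}(\mathcal A_n)}{\mathrm{Var}(\mathcal O)}\le\frac1n+\Big(1-\frac1n\Big)\frac{\rho^2+\theta}{1+\theta}\;} \tag{9}
$$

Here $\rho^2$ refers to the *present* value of the driver, and it may be replaced by $I_{\chi^2}(X;\Phi)$. Making that replacement at $\theta=0$ recovers Eq. (1).

The inequality cannot be improved in terms of these quantities. For every finite joint law $p(x,\varphi)$ and every $\theta$, Appendix B constructs a dynamics in which Eq. (8) is an equality for all observables. The observable that attains $\rho^2$ then saturates Eq. (9) for all $n$.

The memory ratio is itself limited by an information rate. The Cauchy–Schwarz inequality gives $\mathcal Q_\varphi(g)\le\dot I(\varphi)\,\mathrm{Var}(g|\varphi)$. For a diffusive driver, $\dot I=2\,\mathrm{tr}(BF)$, with $F$ the Fisher information matrix of $p(x|\varphi)$. For a jump driver, $\dot I=\sum_{e^+=\varphi}\tilde k_e\,\chi^2\big(p(\cdot|e^-)K_e\,\|\,p(\cdot|\varphi)\big)$. If $t_\varphi$ is a relaxation time in the sense that $\mathrm{Var}(g|\varphi)\le t_\varphi\mathcal N_\varphi(g)/2$, then $\theta\le\frac12\sup_\varphi\dot I(\varphi)t_\varphi$.

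Equation (7) assumes neither additivity nor independence. It therefore applies to any observable of an interacting system, with the memory ratio $\Theta_n$ of the full configuration. For exchangeable particles $\langle\mathcal A_n|\Phi\rangle=\langle\mathcal O|\Phi\rangle$, and we obtain

$$
\frac{\mathrm{Var}(\mathcal A_n)}{\mathrm{Var}(\mathcal O)}\le\rho^2+\frac{1+\Theta_n}{n}\,S_n,
\qquad S_n=\frac{n\langle\mathrm{Var}(\mathcal A_n|\mathcal H)\rangle}{\mathrm{Var}(\mathcal O)}. \tag{10}
$$

The quantity $\rho^2$ still refers to a single particle, and $S_n$ is the structure factor at fixed driving history.

*Thermodynamic limits on collective response* — Call a jump driver *cyclic* if each state is entered through exactly one transition. Poissonian resetting, two-state switching and multistep cycles are all of this type. Let $r_\varphi$ be the total rate of transitions out of $\varphi$, including loops. Let $\sigma_\varphi$ be the entropy production rate of the motion between transitions, in units of $k_B$. For a diffusion it is [11,14]

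$$
\sigma_\varphi=\int dx\,\frac{|J_\varphi|^2}{D\,p(x|\varphi)},\qquad J_\varphi=(b_\varphi-D\nabla)\,p(x|\varphi). \tag{11}
$$

In the steady state, the current $J_\varphi$ must undo the displacement of probability caused by the incoming transition. Appendix C shows that this forces

$$
\theta\le\frac12\max_\varphi\frac{\sigma_\varphi}{r_\varphi}. \tag{12}
$$

For simultaneous resets or kicks at rate $r$, the driver has a single state and $\rho=0$. Hence

$$
\boxed{\;R\le\frac{\sigma}{\sigma+2r}\;} \tag{13}
$$

for every observable, force field and reset kernel, in any dimension. The bound is approached arbitrarily closely at every value of $\sigma/r$ (Appendix B).

Equations (10) and (12) give a related statement for interacting particles under common resets or kicks. If $S_n$ stays bounded, self-averaging can fail only if the entropy produced per event is at least of order $n$.

*Case I: A Brownian gas under a random force* — The first example of Ref. [6] is

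$$
\gamma\dot x_j=-\kappa x_j+f+\sqrt{2k_BT\gamma}\,\xi_j,\qquad \dot f=-f/\tau+\sqrt{2B}\,\eta. \tag{14}
$$

We measure length in units of $\sqrt{k_BT/\kappa}$, time in $\gamma/\kappa$ and force in $\sqrt{\kappa k_BT}$. The force then has variance $s=B\tau/(\kappa k_BT)$ and relaxation rate $\nu=\gamma/(\kappa\tau)$. With $v=s/(1+\nu)$, the stationary moment equations give

$$
\langle xf\rangle=\langle x_1x_2\rangle=v,\qquad\langle x^2\rangle=1+v.
$$

Thus $p(x|f)$ is a Gaussian of fixed width centered at $f/(1+\nu)$. The two rates are $\mathcal Q_f=2\nu s(1+\nu)^{-2}\langle g'|f\rangle^2$ and $\mathcal N_f=2\langle g'^2|f\rangle$. For a Gaussian pair, $\rho$ is the absolute value of the ordinary correlation coefficient [7]. We find

$$
\rho^2=\frac{v}{(1+\nu)(1+v)},\qquad\theta=\frac{\nu v}{1+\nu},\qquad\frac{\rho^2+\theta}{1+\theta}=\frac{v}{1+v}. \tag{15}
$$

In the original units, Eq. (9) becomes

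$$
\frac{\mathrm{Var}(\mathcal A_n)}{\mathrm{Var}(\mathcal O)}\le\frac1n+\Big(1-\frac1n\Big)\frac{B\tau}{B\tau+k_BT(\kappa+\gamma/\tau)}. \tag{16}
$$

The observable $\mathcal O=x$ has $R=v/(1+v)$, so it attains this bound at every driving strength and speed.

Reference [6] uses the slow-driving form of $p(x|f)$ and obtains the larger constant $s$, which gives no information once $s\ge1$. For the fraction of particles in a fixed reactive interval, that variance bound grows as $B^{1/2}$ at strong noise. Equation (16) decays as $B^{-1/2}$.

Applying Eq. (1) to the full history gives the constant $v$, or $(1+v)^d-1$ in $d$ dimensions with independent force components. Our constant does not depend on $d$: the calculation of $\theta$ is unchanged, and so is $\rho$ [15].

The example also shows that $\theta$ cannot be omitted. As $\nu\to\infty$ at fixed $v$, the true equal-time information $I_{\chi^2}=\rho^2/(1-\rho^2)$ vanishes, while $R=v/(1+v)$ stays fixed.

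*Case II: Simultaneous resetting and random activation of potentials* — Consider particles on a line that are reset together to the origin at rate $r$. Between resets they feel any drift with $x\,b(x)\le0$, and reflecting walls are allowed. Neither symmetry nor convexity of the well is required. Appendix D shows that $\sigma\le r$ for all such systems. Equation (13) then yields

$$
R\le\frac13,\qquad\frac{c_V(\mathcal O_n)}{c_V(\mathcal O)}\le\sqrt{\frac{n+2}{3n}}. \tag{17}
$$

For $b=0$, the steady state is that of a gas that has diffused for a common exponential time. This is the second example of Ref. [6], where $\mathcal O$ is the energy needed to switch on a potential and the bound is $R\le1/2$. Equation (17) lowers this to $1/3$ for every potential. Little further gain is possible, since $\mathcal O=|x|^{1/2}$ has $R\approx0.288$.

De Mauro, Majumdar and Schehr [2] found that steep confinement raises the coefficient for $\mathcal O=x^2$ above its free value $1/5$. Equation (17) limits this overshoot in one dimension, for all observables at once.

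*Case III: The work needed to correlate a gas by switching* — Let the force field switch between two arbitrary forms at rates $r_1$ and $r_2$, without kicks and at fixed temperature. Let $k_BTw$ be the mean heat released per particle per cycle, which equals the mean work. The heat pays for both terms in Eq. (9), and Appendix E eliminates them in favor of $w$:

$$
\boxed{\;R\le1-\frac{4}{e^{w/2}+3+3w/2}\le1-e^{-w/2}\;} \tag{18}
$$

No other property of the potentials, the rates or the dimension enters. A correlation coefficient $R$ in any observable therefore costs at least $-2k_BT\ln(1-R)$ per particle per cycle.

To test the bound, take a two-level particle with energies $\pm ak_BT$ that are exchanged slowly, with $r_1=r_2$. In the slow limit, $R=\tanh^2a$ and $w=4a\tanh a$. At large $w$ this gives $1-R\sim4e^{-w/2}$, so both the exponent and the prefactor of the first bound are optimal. At small $w$ the example gives $R\approx w/4$ and the bound gives $w/2$. We have not closed this factor of two.

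For the switching harmonic trap of Ref. [3], with relaxation rates $\mu_1$ and $\mu_2$, the required input is

$$
w=\frac{(\mu_1-\mu_2)^2}{2\mu_1\mu_2+r_1\mu_2+r_2\mu_1}. \tag{19}
$$

*Discussion* — Collective fluctuations under dynamical disorder are limited by two quantities: the dependence of a particle on the present state of the driver, and the memory ratio. Equation (9) combines them optimally and removes the need to solve the dynamics for each driving history. Equations (13) and (18) can also be used for inference. For noninteracting particles, equal-time pair correlations give a lower bound on the dissipation per event or per cycle.

The results assume a Markov driver without feedback. The memory ratio can also be infinite, as for resetting to an exact point in two or more dimensions, and Eq. (9) then gives no information. Extensions to these situations remain open.

## Appendix A: Derivation of the variance inequality

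For diffusing particles we assume that the drift is locally Lipschitz in $x$, and in $\varphi$ if the driver is diffusive. The motion is nonexplosive, any reflecting walls are smooth, and each $K_e$ preserves bounded continuous functions.

For a diffusive driver we also assume that $B$ is continuous and that $\varphi\mapsto p(\cdot|\varphi)$ is continuously differentiable in $L^1$. Evolving $p(\cdot|\varphi)$ for a time $h$ must change it by $O(h)$ in $L^1$, uniformly for driver values in compact sets. The Gaussian densities of Case I have these properties.

Let the present be time $0$, and first take $G$ bounded and continuous. Let $\mathcal H_t$ consist of $\Phi_{-t}$ and the record of the driver on $(-t,0]$. Define

$$
g_t(x)=\langle G(X_0)\,|\,X_{-t}=x,\mathcal H_t\rangle,\qquad m_t=\langle G(X_0)|\mathcal H_t\rangle.
$$

The function $g_t$ is determined by $\mathcal H_t$ and bounded by $\sup|G|$. Between transitions it is a classical solution of $\partial_tg_t=L_{\Phi_{-t}}g_t$.

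The driver is Markov and receives no feedback. Given $\Phi_{-t}$, its later record is therefore independent of $X_{-t}$. This gives

$$
p(X_{-t}=x\,|\,\mathcal H_t)=p(x|\Phi_{-t}),\qquad m_t=\int dx\,g_t(x)\,p(x|\Phi_{-t}). \tag{A1}
$$

*Variance explained by the history.* The process $m_t$ is a bounded martingale in the look-back time $t$. We claim that

$$
\mathrm{Var}(m_t)-\mathrm{Var}(m_0)=\int_0^tdu\,\big\langle\mathcal Q_{\Phi_{-u}}(g_u)\big\rangle. \tag{A2}
$$

For a jump driver, condition on $\mathcal H_t$ with $\Phi_{-t}=\varphi$, and look back by a further time $h$. There are three possibilities.

1. Exactly one transition $e$ occurs, with $e^+=\varphi$. By Bayes' rule this has probability $\tilde k_eh+O(h^2)$. By Eq. (A1), the increment $m_{t+h}-m_t$ tends to $\langle K_eg_t|e^-\rangle-\langle g_t|\varphi\rangle$, with $g_t$ held fixed in these averages.
2. Several transitions occur. This has probability $O(h^2)$, and the increment is bounded.
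3. No transition occurs. The increment then has a single value. That value is $O(h)$, because the mean increment is zero and the other cases contribute $O(h)$.

Martingale increments are orthogonal, so

$$
\mathrm{Var}(m_{t+h})-\mathrm{Var}(m_t)=\langle(m_{t+h}-m_t)^2\rangle=h\langle\mathcal Q_{\Phi_{-t}}(g_t)\rangle+o(h).
$$

The same estimates show that $\mathrm{Var}(m_t)$ is Lipschitz in $t$. Integration proves Eq. (A2).

For a diffusive driver, put $\delta\Phi=\Phi_{-u-h}-\Phi_{-u}$. Equation (A1) and our assumptions give, uniformly along a path on $[0,t]$,

$$
m_{u+h}-m_u=a_u\cdot\delta\Phi+o(|\delta\Phi|)+O(h),\qquad a_u=\int dx\,g_u(x)\,\nabla_\varphi p(x|\Phi_{-u}).
$$

The coefficient $a_u$ is continuous in $u$. The quadratic variation of the driver is $2B\,du$ in either direction of time. Summing squared increments shows that $m$ has quadratic variation $\int_0^t2a_u\cdot Ba_u\,du$. For a bounded continuous martingale, the mean quadratic variation equals the gain in variance. This again gives Eq. (A2).

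*Variance left by thermal noise.* Now fix $\mathcal H_t$. As physical time runs from $-t$ to $0$, the quantity $g_u(X_{-u})$ is a bounded martingale that ends at $G(X_0)$. Between transitions, Itô's formula or its jump analogue shows that it gains variance at the rate $(Lg_u^2-2g_uLg_u)(X_{-u})$, with $L=L_{\Phi_{-u}}$. This is the standard semigroup interpolation of a variance [16]. The initial position and any random kicks add further nonnegative variance.

We average over $\mathcal H_t$ and apply Eq. (A1) at each time $-u$. Since $g_u$ is determined by $\mathcal H_u$, this yields

$$
\big\langle\mathrm{Var}(G|\mathcal H_t)\big\rangle\ge\int_0^tdu\,\big\langle\mathcal N_{\Phi_{-u}}(g_u)\big\rangle. \tag{A3}
$$

*Comparison.* Equations (A2) and (A3) contain the same pair $(\Phi_{-u},g_u)$. Applying Eq. (6) to each realization gives

$$
\mathrm{Var}(m_t)-\mathrm{Var}(m_0)\le\theta\,[\mathrm{Var}(G)-\mathrm{Var}(m_t)].
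$$

We have $m_0=\langle G|\Phi\rangle$, and $m_t\to\langle G|\mathcal H\rangle$ in mean square by martingale convergence. This proves Eq. (7) for bounded continuous $G$. Such functions are dense in $L^2(p)$, and every term of Eq. (7) is continuous in that norm. The inequality therefore holds for all $G$ of finite variance.

## Appendix B: Saturation of the bounds

*Equations (8) and (9).* Fix a joint law $p(x,\varphi)$ on finite sets and a number $\theta\ge0$. Keep the value $\varphi$ constant. Let each particle be redrawn from $p(\cdot|\varphi)$ independently at unit rate, so that $L_\varphi g=\langle g|\varphi\rangle-g$. For each state $y$, add a loop transition of rate $2\theta\,p(y|\varphi)$ that sends all particles to $y$.

The prescribed law is stationary, with $\mathcal Q_\varphi(g)=2\theta\,\mathrm{Var}(g|\varphi)$ and $\mathcal N_\varphi(g)=2\,\mathrm{Var}(g|\varphi)$. Equation (6) is thus an equality.

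For two given particles, the latest update was a common one with probability $\theta/(1+\theta)$, and in that case they coincide. Otherwise they are independent given $\varphi$. Hence $R=(\theta+R_0)/(1+\theta)$ for every observable. For binary $\Phi$ one has $\rho^2=I_{\chi^2}$, so the version of Eq. (9) with $I_{\chi^2}$ is attained as well.

*Equation (13).* Take $b=-\mu x$ and common kicks $x\to x+a$ at rate $r$. Given the history, the density is Gaussian with variance $D/\mu$. Its center has variance $ra^2/(2\mu)$, so $\mathcal O=x$ has $R/(1-R)=ra^2/(2D)$.

The stationary current is $J(x)=-r\int_0^ap(x-h)\,dh$. The density $p$ is a mixture of Gaussians of equal width. Joint convexity of $(p,q)\mapsto p^2/q$ therefore gives $\int dx\,p(x-h)^2/p(x)\le e^{\mu h^2/D}$. Using Cauchy–Schwarz in $h$, and Eq. (13) for the lower bound, we find

$$
\frac{R}{1-R}\le\frac{\sigma}{2r}\le e^{\mu a^2/D}\,\frac{R}{1-R}. \tag{B1}
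$$

Letting $\mu\to0$ saturates Eq. (13) at any prescribed value of $\sigma/r$.

## Appendix C: Memory ratio of a cyclic driver

Let $e$ be the only transition entering $\varphi$. Stationarity of the driver gives $\tilde k_e=r_\varphi$. Stationarity of the joint law gives

$$
\langle L_\varphi g|\varphi\rangle=r_\varphi\big[\langle g|\varphi\rangle-\langle K_eg|e^-\rangle\big]. \tag{C1}
$$

It follows that $\mathcal Q_\varphi(g)=\langle L_\varphi g|\varphi\rangle^2/r_\varphi$. Equation (12) is then a consequence of the known entropic bound on currents [17],

$$
\langle L_\varphi g|\varphi\rangle^2\le\tfrac12\,\sigma_\varphi\,\mathcal N_\varphi(g), \tag{C2}
$$

whose proof we recall.

For a diffusion, the left side of Eq. (C1) means $\int J_\varphi\cdot\nabla g$, and Eq. (C2) is the Cauchy–Schwarz inequality. We may assume that $\sigma_\varphi$ and $\mathcal N_\varphi(g)$ are finite. Then $\int|J_\varphi|\le\sqrt{D\sigma_\varphi}$, so cutting off a bounded $g$ at large distances leaves no boundary term.

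For a jump process, let $j_{xy}$ be the one-way probability fluxes at given $\varphi$. With sums over unordered pairs and $\delta g=g(y)-g(x)$,

$$
\langle L_\varphi g|\varphi\rangle=\sum(j_{xy}-j_{yx})\,\delta g,\qquad
\mathcal N_\varphi=\sum(j_{xy}+j_{yx})\,\delta g^2,\qquad
\sigma_\varphi=\sum(j_{xy}-j_{yx})\ln\frac{j_{xy}}{j_{yx}}.
$$

Equation (C2) follows from Cauchy–Schwarz and $(\alpha-\beta)^2/(\alpha+\beta)\le\frac12(\alpha-\beta)\ln(\alpha/\beta)$.

## Appendix D: Entropy production of resetting in a single well

For $x>0$, the stationary current obeys $J'=-rp$ and vanishes at the right end of the domain. The local velocity $u=J/p$ is therefore nonnegative. Since $p'/p=(b-u)/D$ and $b\le0$,

$$
u'=-r+\frac{u(u-b)}{D}\ge-r+\frac{u^2}{D}. \tag{D1}
$$

Suppose $u>\sqrt{rD}$ at some point. Then $u$ increases from there on. On a half-line it would diverge within a finite distance, which is impossible because $p$ is positive and continuous. With a reflecting wall it would contradict $u=0$ at the wall.

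The same argument applies for $x<0$. Hence $u^2\le rD$ everywhere, and $\sigma=\langle u^2\rangle/D\le r$.

For the lower estimate in Case II, set $b=0$ and $r=D=1$, and let $\tau$ be the time since the last reset. Then $\langle|x|^k\rangle=\Gamma(1+k)$ and $\langle|x|^k|\tau\rangle=\Gamma(1+k)\,\tau^{k/2}/\Gamma(1+k/2)$. Taking $k=1/2$ gives

$$
R=\frac{\pi}{4-\pi}\left[\frac{\Gamma(3/2)}{\Gamma(5/4)^2}-1\right]\approx0.288. \tag{D2}
$$

## Appendix E: Bounds for two-state switching

Write $p_i=p(\cdot|i)$. We assume local detailed balance, with finite entropy production and mean squared forces.

*Memory ratio.* The entropy balance in state $i$ is $\sigma_i=\dot Q_i/k_BT-\langle L_i\ln p_i|i\rangle$, where $\dot Q_i$ is the heat flow to the bath. Apply Eq. (C1) to $\ln p_i$, truncated at $\pm M$, and let $M\to\infty$ after adding the two states. This gives the familiar balance of a bipartite system [14],

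$$
w=\frac{\sigma_1}{r_1}+\frac{\sigma_2}{r_2}+\mathcal J,\qquad\mathcal J=\int(p_1-p_2)\ln\frac{p_1}{p_2}. \tag{E1}
$$

By Eq. (12), $\theta\le(w-\mathcal J)/2$.

*Equal-time information.* With $p=\pi_1p_1+\pi_2p_2$, we have $\pi_1p_1^2+\pi_2p_2^2=p\,(p_1+p_2)-p_1p_2$. Cauchy–Schwarz then gives

$$
1-I_{\chi^2}=\int\frac{p_1p_2}{p}\ge\Big(\int\sqrt{p_1p_2}\Big)^2\equiv\operatorname{sech}^2a, \tag{E2}
$$

which defines $a\ge0$.

Comparisons between this overlap and $\mathcal J$ are classical [18], and we derive the form we need. Put $h=\frac12|\ln(p_1/p_2)|$, and let a bar denote the average over $(p_1+p_2)/2$. Then $\operatorname{sech}a=\overline{\operatorname{sech}h}$ and $\mathcal J=4\,\overline{h\tanh h}$.

As a function of $\operatorname{sech}h$, the quantity $h\tanh h$ has slope $-(\cosh h+h/\sinh h)$. The bracket increases with $h$, since its derivative is $\cosh h\,(\sinh h\cosh h-h)/\sinh^2h\ge0$. The function is therefore convex, and Jensen's inequality gives $\mathcal J\ge4a\tanh a$.

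*Combination.* Set $y=2a\tanh a$ and $z=w/2-y$. We have shown that $0\le\theta\le z$, so Eqs. (8) and (E2) give

$$
\frac1{1-R}\le(1+z)\cosh^2a. \tag{E3}
$$

Two elementary estimates remove $a$. From $e^{y-2a}\ge1+y-2a$ we get $e^{2a}\le e^y+2a+y$. From $2a\le\sinh2a$ we get $2a-y=4a/(e^{2a}+1)\le1-e^{-2a}$. Together they imply

$$
4\cosh^2a=e^{2a}+2+e^{-2a}\le e^y+2y+3.
$$

Next, $e^y\ge2y$ gives $2yz\le y+yz^2\le y+e^y(e^z-1-z)$. Hence

$$
\frac4{1-R}\le(e^y+2y+3)(1+z)\le e^{y+z}+3+3(y+z). \tag{E4}
$$

Since $y+z=w/2$, this is the first inequality of Eq. (18). The second follows from $1+w/2\le e^{w/2}$.

For harmonic traps, let $M_i=\langle x^2|i\rangle$. Equation (C1) gives $2D-2\mu_1M_1=r_1(M_1-M_2)$, and the same relation with the labels exchanged. Substituting the solution into $w=(\mu_1-\mu_2)(M_2-M_1)/(2D)$ gives Eq. (19).
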